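# An Optimal Local Computation Approximation Scheme for Matching in General Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a local computation algorithm for $(1-\varepsilon)$-approximate maximum matching in general graphs of maximum degree $\Delta$. It answers every query with $\Delta^{O(1/\varepsilon)}$ probes, independently of the number of vertices. The best previous bound for general graphs was $(\Delta/\varepsilon)^{O(1/\varepsilon^2)}\operatorname{polylog} n$. Our bound matches the lower bound of Behnezhad, Roghani and Rubinstein. It answers the main open question of Cohen and Roghani, who recently settled the bipartite case.

## 1. Introduction

Let $G$ have $n$ vertices, maximum degree at most $\Delta\ge2$, and matching number $\nu(G)$. A *local computation algorithm* (LCA) for matching receives a vertex and returns its mate, or reports that it has none. It accesses $G$ by degree and neighbour probes. Queries share a source of randomness but no other state, and all answers must agree with one matching. The complexity measure is the worst-case number of probes per query. We do not bound local running time or seed length.

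### Previous results

Mansour and Vardi [MV] gave an approximation scheme with $O(\log^4 n)$ time per query for fixed $\Delta$ and $\varepsilon$, building on [HK, NO]. For fixed parameters, Even, Medina and Ron [EMR] obtained a deterministic scheme with $\operatorname{poly}(\log^* n)$ probes. The best known dependence on $\Delta$ and $\varepsilon$ is as follows.

| Source | Graphs | Task | Probes |
|---|---|---|---|
| Yoshida, Yamamoto, Ito [YYI] | general | estimate $\nu\pm\varepsilon n$ | $\Delta^{O(1/\varepsilon^2)}$ |
| Levi, Rubinfeld, Yodpinyanee [LRY] | general | LCA | $(\Delta/\varepsilon)^{O(1/\varepsilon^2)}\operatorname{polylog}n$ |
| Cohen, Roghani [CR] | bipartite | both | $\Delta^{O(1/\varepsilon)}$ |
| **This paper** | **general** | **both** | $\Delta^{O(1/\varepsilon)}$ |

Behnezhad, Roghani and Rubinstein [BRR] proved that both tasks require $\Delta^{\Omega(1/\varepsilon)}$ probes when $\varepsilon\le0.01$ and $\log^4n\le\Delta\le n^\varepsilon$. On general graphs, the algorithm of [CR] returns a half-integral fractional matching, which guarantees only a factor $2/3$ for integral matchings. They state the integral problem on general graphs as their main open question.

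### New results

**Theorem 1.** For all $\Delta\ge2$ and $0<\varepsilon<1/2$, there is a randomized LCA for graphs of maximum degree at most $\Delta$ that uses at most $\Delta^{O(1/\varepsilon)}$ probes per query. Its answers always describe a matching $M$, and
$$\mathbb E|M|\ge(1-\varepsilon)\nu(G).$$
The constant in the exponent is absolute.

**Corollary 2.** Let $0<\zeta<1/2$.

1. With the same probe bound, $|M|\ge(1-\varepsilon)\nu(G)$ can be guaranteed with probability $0.9$.
2. If $G$ has no isolated vertices, this probability can be raised to $1-\zeta$ using $\Delta^{O(1/\varepsilon)}\log^2(1/\zeta)$ probes per query.
3. One can estimate $\nu(G)$ within $\varepsilon n$, with probability $1-\zeta$, using $\Delta^{O(1/\varepsilon)}\log(1/\zeta)$ probes.

In the range covered by [BRR], the complexity of both tasks on general graphs is therefore $\Delta^{\Theta(1/\varepsilon)}$.

### Overview

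Suppose that augmenting paths with at most $k$ vertices can improve the current matching by $\mu$. We recover $\Omega(\mu)$ of this improvement with $\Delta^{O(k)}$ probes. Doubling $k$ then proves Theorem 1.

We first solve a fractional path-packing problem and its dual (Section 3). Under the dual lengths, the packed paths are nearly shortest. Edmonds' search then splits most of them into two long *tails* and a short *middle* (Section 4).

The tails lie in a region that is bipartite after contracting blossoms, so a random sample of them can be routed almost without loss (Section 5). The routed endpoints still support a constant fraction of the flow through the middles (Section 6). We recurse on the middles. The losses are absolute constants, while the middles can be made shorter than $k$ by any constant factor. This makes the exponents form a geometric series (Section 7).

## 2. Preliminaries

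All paths are simple, and $|P|$ is the number of vertices of $P$. A vertex is *free* if the current matching $M$ does not cover it. An *even path* is an alternating path of even length that is either trivial or starts with an edge outside $M$. For a function $y$ on vertices, $y(P)=\sum_{v\in P}y(v)$. For a nonnegative vector $f$, $|f|$ is the sum of its entries.

A *packing* of paths or hyperedges is a nonnegative weighting $f$ with load $\sum_{P\ni v}f_P\le1$ at every vertex. We write $f(e)$ for the weight of the paths that use the edge $e$. Let $\mu_k(G,M)$ be the largest value of a packing of $M$-augmenting paths with at most $k$ vertices.

For matchings $M,N$ and a positive integer $k$, the number of components of $M\oplus N$ that are $M$-augmenting paths with at most $k$ vertices is at least
$$|N|-|M|-|M\oplus N|/k. \tag{1}$$
Indeed, at least $|N|-|M|$ components are augmenting paths, and each longer one has at least $k$ edges.

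A *Poisson sample* with intensity $h$ contains $\mathrm{Poisson}(h_P)$ copies of each $P$, independently. We use the Mecke formula: the expected number of ordered tuples of distinct copies of $P_1,\dots,P_j$ is $\prod_i h_{P_i}$, and, seen from such a tuple, the remaining copies have the original distribution.

The *cost* of a local procedure is the worst-case number of input vertices it inspects per query. Inspecting a vertex reveals all input data at that vertex, such as its neighbours and its mate. Costs multiply under composition. Different stages use independent randomness.

**Lemma 3.** Let $f$ be a packing of $M$-augmenting paths in a loopless multigraph. There is a random matching $N$ that covers every vertex covered by $M$ and satisfies
$$\Pr[e\in N\oplus M]=f(e)/2\quad\text{for all }e,\qquad \mathbb E|N|=|M|+|f|/2.$$

*Proof.* Put $x=\mathbf 1_M+\frac12\sum_Pf_P(\mathbf 1_{M\oplus P}-\mathbf 1_M)$. This vector is nonnegative. It has degree $1$ at covered vertices and at most $1/2$ at free ones. By Edmonds' matching polytope theorem [E], it suffices to show $x(E[S])\le(|S|-1)/2$ for every odd vertex set $S$.

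Let $j$ be the number of vertices of $S$ not matched inside $S$; it is odd. If $j=1$, no matching $M\oplus P$ has more edges inside $S$ than $M$ does, so the inequality holds. If $j\ge3$, each of these $j$ vertices has $x$-degree at most $1/2$ inside $S$. Hence $2x(E[S])\le|S|-3/2$. ∎

A **$(k,\ell,\rho)$-procedure** takes any $(G,M)$ of maximum degree at most $\Delta$. It outputs vertex-disjoint augmenting paths, each with at most $\ell$ vertices, whose expected number is at least $\rho\,\mu_k(G,M)$. A query at $v$ returns the output path through $v$, if there is one.

**Lemma 4 (boosting).** Let $A$ be a positive integer. A $(2k,2Ak,\rho)$-procedure of cost $Q$ yields a $\bigl(k,4Ak,\frac1{16(A+1)}\bigr)$-procedure of cost $O(Ak)(Q+1)^{\lceil1/\rho\rceil}$.

*Proof.* Write $\mu=\mu_k(G,M)$. By Lemma 3, some matching $N$ satisfies $|N|-|M|-|N\oplus M|/(2k)\ge\mu/4$.

Apply the procedure $J=\lceil1/\rho\rceil$ times, augmenting each time, to obtain $M=M_0,\dots,M_J$. Put $g_j=|M_j|-|M|$. Then $|M_j\oplus M|\le2Akg_j$, so (1) gives
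$$\mu_{2k}(G,M_j)\ge\mu/4-(A+1)g_j.$$
If $\mathbb Eg_J<\mu/(8(A+1))$, every application would gain at least $\rho\mu/8$ in expectation, a contradiction.

Output the augmenting components of $M\oplus M_J$ with at most $4Ak$ vertices. By (1), there are at least $g_J/2$ of them. ∎

The next lemma is a version of the standard degree-halving method [F, AKO, CR].

**Lemma 5 (bipartite rounding).** Fix $\gamma\in(0,1)$. Let $f$ be a packing of $M$-augmenting paths with at most $L$ vertices in a bipartite graph. A local procedure of cost $2^{O_\gamma(\log^2L)}$ outputs a matching $N$ with
$$\mathbb E|N|\ge|M|+(1-\gamma)|f|,\qquad \Pr[e\in N]\le f(e)\quad\text{for }e\notin M.$$

*Proof.* Let $r$ be the least power of two that is at least $27L/\gamma^3$. Take a Poisson sample with intensity $(1-\gamma/3)rf$. Discard every copy that passes through a vertex lying on more than $r$ copies. By Chebyshev's inequality, a copy is discarded with probability at most $9L/(\gamma^2r)\le\gamma/3$.

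Summing over the surviving copies, put $z=r\mathbf 1_M+\sum_P(\mathbf 1_{M\oplus P}-\mathbf 1_M)$. This is a nonnegative integer vector with degrees at most $r$, and $\mathbb E|z|/r\ge|M|+(1-2\gamma/3)|f|$.

Set $p=\gamma/(6Lr)$ and $\Lambda=2\lceil2/p^2\rceil$. Repeat the following step $\log_2r$ times.

- At each vertex, pair up the edges of odd value, leaving at most one unpaired. The pairings link these edges into chains and cycles. The cycles are even because the graph is bipartite.
- Remove each edge from this structure independently with probability $p$.
- Give each remaining component with at most $\Lambda$ edges one of its two alternating up/down patterns, uniformly at random.
- Replace $z$ by $z/2$, rounding the "up" edges up and all others down.

The degree bound halves in each step, so the result is a matching.

An edge lies in an oversized component with probability at most $2e^{-p\Lambda/2}\le p$. Thus its expected new value lies in $[z_e/2-p,\,z_e/2]$. This gives the bound on $\Pr[e\in N]$. Only edges of sampled paths ever have to be rounded, so the expected loss relative to $|z|/r$ is at most $2p\cdot Lr|f|=\gamma|f|/3$.

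Evaluating one step at a vertex requires the previous step at $O(r\Lambda)$ vertices. This gives the cost. ∎

## 3. Packing with polynomially many probes

**Theorem 6.** Fix $\eta\in(0,1)$. Consider a hypergraph whose hyperedges are nonempty, have at most $K$ vertices, and carry profits $a_P\in[0,1]$. Suppose each vertex lies in at most $2^K$ hyperedges. A local procedure of cost $2^{O_\eta(K)}$ outputs a packing $f$ and vertex prices $w\ge0$ such that
$$w(P)\ge a_P-\eta\quad\text{for every }P,\qquad \mathbb E|w|\le\mathbb E\sum_P(a_P+\eta)f_P.$$
The packing constraints and the first inequality hold for every outcome.

The proof uses multiplicative weights [AHK] with large steps. The simulation by shrinking candidate sets is in the spirit of [KMNT].

*Proof.* It suffices to achieve error $3\eta$. We may assume that $K$ is large in terms of $\eta$; the notation $o(1)$ refers to $K\to\infty$. Discard the hyperedges with $a_P\le3\eta$, and let $m$ be the number remaining. Vertices in no remaining hyperedge get price zero. Set
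$$R=K^{1/100},\quad b=R^{55},\quad W=2bR,\quad \theta=R^{-60},\quad\delta=K^{-2},\quad T=\Bigl\lceil\frac{3K}{\eta\log_2R}\Bigr\rceil.$$

**The process.** Hyperedges have rates $q_t(P)$. Vertices have prices $y_t(v)=u_t(v)+p_t(v)$. Initially $q_0=4^{-K}$, $u_0=0$ and $p_0=\delta$. For $t=0,\dots,T-1$ and $s\in[0,1]$, define
$$q_{t+s}(P)=q_t(P)R^{s(a_P-y_t(P))},\qquad g_t(P)=\int_0^1q_{t+s}(P)\,ds.$$
Let $\ell_t(v)$ and $z_t(v)$ be the loads of $q_t$ and $g_t$ at $v$. Update
$$u_{t+1}(v)=\bigl(\hat\ell_{t+1}(v)/b\bigr)^2,\qquad p_{t+1}(v)=p_t(v)e^{\theta(\hat z_t(v)-1)}.$$
Here a hat denotes any *valid estimate*: a nonnegative number that is at most the true value and within $\delta$ of it. The initial value $u_0=0$ corresponds to the valid estimate $\hat\ell_0=0$. Bars will denote averages over $0\le t<T$.

**Feasibility.** If $\ell_t(v)\ge2b$, then $u_t(v)\ge1$ and no rate through $v$ increases in step $t$. Rates grow by a factor of at most $R$ per step. Hence $\ell_t(v),z_t(v)\le W$ throughout.

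While $p_t(v)\ge2$, every rate through $v$ shrinks by a factor of at least $R$ per step. The sum of $z_t(v)$ over such a run of steps, together with the preceding step, is at most $3W$. Hence $p_t(v)\le2e^{3\theta W}\le3$ throughout. Applying this at time $T$ gives
$$\bar z(v)\le\lambda:=1+\delta+\frac{\ln(3/\delta)}{\theta T}=1+o(1).$$
So $f=\bar g/\lambda$ is a packing.

Also $q_T(P)=4^{-K}R^{T(a_P-\bar y(P))}\le W$, which implies $\bar y(P)\ge a_P-\eta$. Define
$$w(v)=\min\{1,\ \bar u(v)+(\bar p(v)-\delta)_+\}.$$
Then $w(P)\ge a_P-2\eta\ge\eta$ for every remaining $P$. Summing over $P$ gives
$$|w|\ge\eta m2^{-K}. \tag{2}$$

**The prices $p$.** We have $g_t(P)(a_P-y_t(P))\ln R=q_{t+1}(P)-q_t(P)$. Summing over $t$ and $P$ yields
$$\sum_v\overline{yz}(v)\le\sum_Pa_P\bar g(P)+m4^{-K}. \tag{3}$$
Next use $e^x\le1+x+x^2$ for $|x|\le1$, and $(\hat z-1)^2\le W\hat z+1$. Summing the updates at a fixed vertex gives
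$$(1-\theta)\sum_tp_t\le(1+\theta W)\sum_tp_tz_t+\delta/\theta.$$
Since $\theta T\to\infty$, it follows that
$$(\bar p(v)-\delta)_+\le(1+o(1))\,\overline{yz}(v). \tag{4}$$

**The prices $u$.** Put $U_t=(\ell_t/b)^2$. Then $u_t\le U_t$, $U_t(P)\le u_t(P)+1$ and $U_{t+1}\le R^2U_t$. Therefore
$$q_{t+1}(P)U_{t+1}(P)\le q_t(P)R^{3-u_t(P)}(1+u_t(P))\le R^3q_t(P).$$
Let $Z=\sum_{t<T}|q_t|$. Since $U_0(P)\le1$, we obtain
$$\sum_{t<T}\sum_v\ell_t(v)U_t(v)=\sum_{t<T}\sum_Pq_t(P)U_t(P)\le2R^3Z.$$
Distinguishing whether $\ell_t\le R^5$ shows that $U_t\le R^5\ell_t/b^2+\ell_tU_t/R^5$. Thus
$$\sum_{t<T}|u_t|\le(KR^5/b^2+2R^{-2})Z\le3R^{-2}Z.$$
Finally, $q_{t+1}\le Rg_t$, so $Z\le m4^{-K}+RT|\bar g|$. Hence $|\bar u|\le3|\bar g|/R+m4^{-K}$.

Combining this with (3) and (4),
$$|w|\le\sum_P(a_P+o(1))\bar g(P)+3m4^{-K}.$$
By (2), the last term is $o(|w|)$. We conclude that
$$|w|\le\sum_P(a_P+\eta)f_P,\qquad |f|\ge\eta m2^{-K-1}. \tag{5}$$

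**Obtaining the estimates.** Let $S=K^{20}$. For each pair $(t,v)$, draw fresh independent uniform numbers $\omega_P\in[0,1]$ for the hyperedges $P\ni v$. Define
$$C_s=\{P\ni v:\ \omega_P\le SR^{t-s}q_s(P)\},\qquad s=0,\dots,t.$$
These sets decrease with $s$. Estimate $\ell_{t+1}(v)$ and $z_t(v)$ by
$$\sum_{P\in C_t}\frac{q_{t+1}(P)}{\min\{1,Sq_t(P)\}}\qquad\text{and}\qquad\sum_{P\in C_t}\frac{g_t(P)}{\min\{1,Sq_t(P)\}},$$
then subtract $\delta/2$ and take the positive part.

Conditional on the earlier steps, both sums are unbiased and have mean at most $W$. Their non-constant summands are independent and at most $R/S$. Also $\mathbb E|C_s|\le SWR^{t-s}$.

Call $(t,v)$ *faulty* if an estimate is invalid or some $|C_s|$ exceeds $2SWR^{t-s}$. By the Bernstein and Chernoff inequalities, this has probability at most $e^{-K^{10}}$. Define the *ideal process* by replacing each invalid estimate with the exact value. All conclusions above hold for the ideal process.

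**Local evaluation.** To perform step $t$ at $v$, list the hyperedges at $v$; this determines $C_0$. Given $C_s$ and its rates, recursively compute $y_s$ at the vertices of its hyperedges. This gives their next rates and determines $C_{s+1}$. At $s=t$ it gives the two estimates.

In the absence of faults, the cost $N_t$ of computing all prices of a vertex up to time $t$ satisfies $N_0=1$ and
$$N_{t+1}\le1+N_t+\sum_{s\le t}2KSWR^{t-s}N_s.$$
By induction $N_t\le K^{23t}$, so $N_T=2^{O_\eta(K)}$.

A query for $f_P$ or $w(v)$ involves only vertices within $T+1$ hyperedge steps. There are $2^{O_\eta(K^2)}$ such vertices. With probability at least $1-e^{-K^9}$, none is ever faulty, and the query returns the ideal value. Abort a query with answer zero if it exceeds the cost bound, and clip all answers to $[0,1]$.

Finally, repair these provisional answers. Set $f_P=0$ if $P$ contains an overloaded vertex. Set $w(v)=1$ if some remaining $P\ni v$ has $w(P)<a_P-2\eta$. The repair uses $2^{O(K)}$ provisional answers per query and guarantees feasibility.

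The expected $\ell_1$ distance from the ideal $(f,w)$ is at most $m2^{O(K)}e^{-K^9}$. By (5), this is $o(\mathbb E|f|)$, so the required inequality holds with error $3\eta$. ∎

## 4. Nearly shortest paths have short middles

Fix $(G,M)$, an integer $k$, vertex lengths $y(v)\ge1/(2k)$, and $t^*\in[1/4,1/2]$. Assume that
$$y(P)\ge2t^*\quad\text{for every augmenting path }P.$$
Give $uv\notin M$ the length $\operatorname{len}(uv)=y(u)+y(v)$, and give edges of $M$ length zero. Then $\operatorname{len}(P)=y(P)$ for augmenting paths. Let $d(v)$ be the least length of an even path from a free vertex to $v$, or $\infty$ if there is none.

### Edmonds' search

We recall one search of Edmonds' primal-dual algorithm [E, G], run in continuous time. It maintains an alternating forest rooted at the free vertices.

The outer nodes of the forest are *blossoms*: odd sets, possibly singletons, in which $M$ matches all vertices internally except one, the *base*. Vertices in blossoms are *outer*. The other nodes are single *inner* vertices. Each inner vertex is matched to a base, and each base is free or matched to an inner vertex. Initially the forest consists of the free vertices.

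Potentials $\pi_t(v)$ start at zero. They increase at rate $1$ at outer vertices, decrease at rate $1$ at inner vertices, and stay zero outside the forest. Let $z_t(uv)$ be the length of time for which $u$ and $v$ have been in a common blossom. The slack of an edge is
$$s_t(uv)=\operatorname{len}(uv)-\pi_t(u)-\pi_t(v)+2z_t(uv).$$

When an edge from an outer vertex to a vertex outside the forest becomes tight, that vertex and its mate join the forest. When an edge between two blossoms of the same tree becomes tight, the resulting odd cycle is shrunk into one blossom. The search stops when an edge between blossoms of different trees becomes tight. Slacks stay nonnegative. Edges of $M$, of the forest, and of shrunk cycles stay tight. By the *state at time $t$* we mean the state before any events at time $t$ are processed.

Let $P$ be an augmenting path or an even path from a free vertex. Define
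$$\kappa_t(P)=\sum_{B}\bigl(|M\cap E[B]|-|(M\oplus P)\cap E[B]|\bigr),\qquad \Lambda_t(P)=\sum_{e\in P}s_t(e)+2\int_0^t\kappa_{t'}(P)\,dt',$$
where $B$ ranges over the blossoms at time $t$. Each summand of $\kappa_t$ is a nonnegative integer. Summing the slack formula along $P$ with alternating signs gives
$$\operatorname{len}(P)=\begin{cases}2t+\Lambda_t(P)&\text{if }P\text{ is augmenting},\\ t-\pi_t(v)+\Lambda_t(P)&\text{if }P\text{ is an even path to }v.\end{cases} \tag{6}$$

Every outer vertex $v$ has the usual even path from its root, obtained by expanding blossoms along the forest path. This path is tight and passes through the base of the blossom of $v$. Flipping it leaves all present and past blossoms near-perfectly matched. Its $\Lambda_t$ is therefore zero, and
$$d(v)\ge t-\pi_t(v)\quad\text{for all }v,\qquad\text{with equality for outer }v. \tag{7}$$
Likewise, stopping at time $t$ exhibits an augmenting path of length $2t$. So the search runs at least until time $t^*$.

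A base $b$ has been outer ever since it joined the forest. By (7), it joined at time $d(b)$. Its mate, if any, joined at the same time, and the other vertices of its blossom joined no earlier.

### The low region

Fix $0<\beta\le1/10$ and put $\xi=\beta/100$. Choose independently and uniformly
$$\tau\in[t^*-\xi,\,t^*],\qquad \sigma\in[t^*-2\beta,\,t^*-\beta].$$
From now on we use the state at time $\tau$. A blossom is *low* if its base $b$ has $d(b)<\sigma$. The *low region* $\mathcal L$ consists of the low blossoms and the mates of their bases. It contains all free vertices, and no edge of $M$ leaves it.

A *tail* starts at a free vertex and follows an even path inside its blossom. It may then repeatedly do the following: take a non-matching edge to a low inner vertex, move to its mate, and follow an even path inside that blossom. The last vertex of a tail is its *exit*.

An augmenting path is *good* if it consists of a tail, a *middle*, and a reversed tail, joined by non-matching edges, where the middle avoids $\mathcal L$ and has at most $10\beta k+2$ vertices. The middle may be empty, in which case one edge joins the two exits.

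**Lemma 7.**

1. The status of a vertex, its blossom, and its membership in $\mathcal L$ are determined by $\tau$, $\sigma$, and the data $(G,M,y)$ within distance $O(k)$.
2. An augmenting path $P$ with excess $x=y(P)-2t^*$ is good with probability at least $0.94-x/\xi$.

*Proof.* **Part 1.** We use a weighted form of the tenacity description of blossoms [MiV]. By (7), every edge satisfies
$$d(u)+d(v)+\operatorname{len}(uv)\ge2\tau+s_\tau(uv)-2z_\tau(uv),$$
with equality when both ends are outer. If the left side is below $2\tau$, the edge therefore lies inside a blossom. Conversely, every edge of a shrunk cycle has left side below $2\tau$. So the non-singleton blossoms are exactly the components formed by such edges.

Any other vertex $v$ is outer if and only if $d(v)<\tau$. The inner vertices are the mates of the bases.

Outer vertices have $d(v)\le2\tau\le1$, and an even path of length at most $1$ has at most $2k$ edges. Hence all relevant values of $d$ are determined within distance $O(k)$. Each blossom also lies within distance $2k$ of its base.

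**Part 2.** We may assume $x\le\xi$. Applying (6) at time $t^*$ gives $\int_0^{t^*}\kappa_t(P)\,dt\le x/2$. Thus $\kappa_\tau(P)=0$ except with probability at most $x/(2\xi)$. Fix such a $\tau$, and note that $\Lambda_\tau(P)\le3\xi$.

The matching $M\oplus P$ is near-perfect inside each blossom $B$. So at most one non-matching edge of $P$ leaves $B$. Only the base can be free or be matched outside $B$. Consequently, if $P$ meets $B$, it meets it in a single even path starting at the base.

Read $P$ from left to right. Call $B$ *forward* if $P$ leaves it by the non-matching edge, and *backward* otherwise. The first blossom is forward and the last is backward.

Let $b_1,b_2,\dots$ be the bases of the forward blossoms in order, and let $P_i$ be the prefix of $P$ ending at $b_i$. By (6) and (7),
$$d(b_i)=\operatorname{len}(P_i)-\Lambda_\tau(P_i).$$
Inside any present or past blossom, $P_i$ contains either all or none of the edges of $P$. Hence $\Lambda_\tau(P_i)$ is nondecreasing in $i$ and at most $3\xi$. It follows that
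$$\sum_i\bigl(d(b_i)-d(b_{i+1})\bigr)_+\le3\xi.$$
Except with probability $3\xi/\beta$, there is therefore no $i$ with $d(b_{i+1})<\sigma\le d(b_i)$. Assume this, together with the symmetric statement for backward blossoms. The total failure probability is at most $6\xi/\beta=0.06$.

Suppose the blossom of $b_{i+1}$ is low. On $P$, this base is preceded by its inner mate, and that mate is preceded by some vertex $v$. The prefix ending at $v$ is even, so
$$d(v)\le\operatorname{len}(P_{i+1})<\sigma+3\xi\le\tau.$$
By (7), $v$ is outer. The path leaves the blossom of $v$ by a non-matching edge, so this is the forward blossom with base $b_i$. By our assumption it is low.

Thus the low forward blossoms and their inner vertices form an initial tail of $P$. Symmetrically, the low backward blossoms form a final reversed tail. The rest of $P$ avoids $\mathcal L$.

Suppose the middle is nonempty, and let $vu$ be the edge from an exit $v$ into it. The vertex $u$ did not join the forest before time $\sigma$, so $\pi_\tau(u)\ge\sigma-\tau$. The tail together with $vu$ has length at least
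$$(\tau-\pi_\tau(v))+(\pi_\tau(v)+\pi_\tau(u))\ge\sigma.$$
This holds at both ends. The middle therefore has length at most $2t^*+x-2\sigma\le5\beta$. Each of its non-matching edges has length at least $1/k$, so it has at most $10\beta k+2$ vertices. ∎

## 5. Routing the sampled tails

Fix the low region.

**Lemma 8.** Let $1/c\ge10$ be a fixed integer. Let $f$ be a packing of good paths with at most $2k$ vertices. Take a Poisson sample with intensity $cf$, and let $X_0$ be the set of exits of sampled paths. A local procedure of cost $\Delta^{O_c(k)}$ outputs vertex-disjoint tails with exits in $X_0$, each with at most $2k/c^2$ vertices. Their expected number, over the sample and the procedure, is at least $2c(1-6c)|f|$.

*Proof.* **A bipartite graph.** The left nodes of $H$ are the low blossoms. Its right nodes are the low inner vertices, together with a *sink* for each low outer vertex. The matching $M_H$ joins each inner vertex to the blossom of its mate. These edges have weight zero.

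Join a blossom $B$ to every other low inner vertex $u$ adjacent to it, and to the sink of every $x\in B$. The weight of such an edge is one plus the fewest vertices on an even path inside $B$ from its base to a neighbour of $u$, or to $x$, respectively.

A tail with $j$ vertices projects to an $M_H$-augmenting path of weight at most $j+1$. Conversely, disjoint augmenting paths in $H$ lift to disjoint tails, and a path of weight $j+1$ lifts to a tail with $j$ vertices.

Put $L=2k/c$. For a set $X$ of low outer vertices, let $g(X)$ be the maximum of
$$\#\{\text{covered sinks}\}-\text{weight}/L$$
over matchings of $H$ that cover all inner vertices and use only sinks of $X$. The function $g$ is monotone, and $g(\varnothing)=0$. Comparing an optimal matching with $M_H$ shows that at least $g(X)$ disjoint augmenting paths of weight at most $L$ end at sinks of $X$.

The function $g$ is submodular, by Shapley's exchange argument [S]. For distinct $x,x'\notin X$, take optimal matchings for $X$ and $X\cup\{x,x'\}$. Swap them along the component of their symmetric difference that contains the sink of $x$. This component cannot contain the sink of $x'$, since it would then be an odd path between two right nodes. Therefore
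$$g(X\cup\{x\})+g(X\cup\{x'\})\ge g(X)+g(X\cup\{x,x'\}).$$

**Most sampled exits can be served.** For a set $I$ of good paths, let $\Phi(I)$ be the value of $g$ on their exits. This function is also monotone and submodular.

Remove the sinks from $H$. For each good path $P$, add a *link* edge between its two exit blossoms, whose weight is the sum of the weights of the two sink edges. Then $P$ projects to an augmenting path of weight at most $2k+2\le4k$. A good path that meets a low blossom contains its base, so $f$ is a packing in this multigraph.

Apply Lemma 3, and let $O$ be the random set of paths whose links are chosen. Then $\Pr[P\in O]=f_P/2$, and the expected weight of the matching is at most $2k|f|$. Replacing each chosen link by its two sink edges shows that
$$\mathbb E\Phi(O)\ge|f|-2k|f|/L=(1-c)|f|.$$

We now use the Poisson-clock argument of [CCPV]. Independently of $O$, let each $P$ arrive at rate $f_P$, and let $I_s$ be the set that has arrived by time $s$. By monotonicity and submodularity,
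$$\frac d{ds}\mathbb E\Phi(I_s)=\mathbb E\sum_Pf_P\bigl(\Phi(I_s\cup\{P\})-\Phi(I_s)\bigr)\ge2\bigl(\mathbb E\Phi(O)-\mathbb E\Phi(I_s)\bigr).$$
At $s=c$ this gives
$$\mathbb Eg(X_0)\ge(1-e^{-2c})(1-c)|f|\ge2c(1-c)^2|f|.$$

**The procedure.** Apply Theorem 6, with unit profits and accuracy $c$, to the augmenting paths of $H$ that have weight at most $L$ and end at sinks of $X_0$. These paths have at most $L$ nodes. Their lifts show that each node lies on $\Delta^{O(L)}$ of them, and that they can be listed within distance $O(L)$ in $G$.

The prices satisfy $|w|\ge(1-c)g(X_0)$. So the resulting packing $f'$ has $\mathbb E|f'|\ge(1-2c)\mathbb Eg(X_0)$.

Round $f'$ by Lemma 5 with $\gamma=c$, obtaining $N$. Given $f'$, the set $N\oplus M_H$ contains at least $(1-c)|f'|$ augmenting paths in expectation. Their expected total weight is at most $L|f'|$. Keep those of weight at most $L/c$ and lift them. The expected number kept is at least
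$$(1-2c)\mathbb E|f'|\ge2c(1-6c)|f|.$$
Each of these stages has cost $\Delta^{O_c(k)}$. ∎

## 6. The middles survive sampling

The sampled middles may intersect one another many times. The next lemma shows that their endpoints nevertheless support a large packing, provided that unsampled middles may also be used.

**Lemma 9.** There are absolute constants $c_0,c_1>0$ with the following property. Let $M$ be a perfect matching of a graph. Consider a finite family of alternating paths, with repetitions allowed. Each path has at most $\ell$ vertices, and is either empty or begins and ends with an edge of $M$. Give the paths weights $h$ with all vertex loads at most $c_0$.

Take a Poisson sample with intensity $h$. For each copy, add two new free vertices, called *terminals*. Attach one to each end of the path, or join them to each other if the path is empty. The resulting graph $G^*$ satisfies
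$$\mathbb E\,\mu_{5\ell+2}(G^*,M)\ge c_1|h|.$$

*Proof.* Put $\gamma=1/100$ and $c_0=\gamma^2$. Each path $P$ has two formal *ends*, and each end $a$ has mass $h_a=h_P$. The ends have total mass $2|h|$. A pair of ends $(b,a)$ has mass $h_bh_a$. Let $n_a$ be the number of matching edges on the path of $a$. A *prefix of size $j$* of $a$ is the subpath spanning the first $j$ matching edges, read from $a$.

**Step 1: choosing prefixes.** For integers $i,j$, let $\omega_{ab}(i,j)$ indicate whether the prefixes of $a$ and $b$ of these sizes intersect. Extend $\omega_{ab}$ to real arguments by bilinear interpolation. For $t\in\prod_a[0,n_a]$, put
$$D_a(t)=\sum_bh_b\,\omega_{ab}(t_a,t_b).$$
Consider the map that sends $t_a$ to $t_a+1-D_a(t)$, clipped to $[0,n_a]$. By Brouwer's theorem it has a fixed point. Since $D_a=0$ whenever $t_a=0$, the fixed point satisfies $D_a\le1$, with equality whenever $t_a<n_a$.

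Let $S_a$ be the prefix of size $\lfloor t_a\rfloor$. Two ends *touch* if these prefixes intersect. Let $d_a$ be the mass of the ends touching $a$. Then
$$d_a\le D_a\le1,\qquad \sum_ah_a(D_a-d_a)\le8c_0|h|. \tag{8}$$
To see the second inequality, round every $t_a$ up instead. This adds at most one matching edge to each prefix, and any new intersection involves an added edge of one of the two ends. The paths through a given edge have ends of total mass at most $2c_0$.

Call a path *covered* if its two prefixes cover its vertices, and *open* otherwise. An open path has disjoint prefixes, and both its ends have $D_a=1$.

For touching ends, consider the first matching edge of $S_b$ that belongs to $S_a$.

- The pair $(b,a)$ is *opposed* if the two prefixes traverse this edge in opposite directions.
- The pair $(b,a)$ is *late* if the part of $S_b$ strictly before this edge meets the prefixes of ends of total mass greater than $1-\gamma$.

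For fixed $b$, the ends $a$ with $(b,a)$ late have mass at most $\gamma$. Indeed, take the one that $S_b$ meets first. The ends met strictly earlier have mass greater than $1-\gamma$, none of them is late, and $d_b\le1$. Thus late pairs have total mass at most $2\gamma|h|$.

**Step 2: two easy cases.** Suppose covered paths have weight at least $|h|/2$. Select a sampled covered copy if no other copy has an end touching either of its ends. By (8), a copy is selected with probability at least $e^{-2}$. The selected copies give disjoint augmenting paths, and we are done.

Next suppose opposed pairs have mass at least $\gamma^2|h|$. Two sampled ends forming an opposed pair $(b,a)$ give an augmenting path: follow $S_b$ through the first common matching edge, then follow $S_a$ backwards. Select such a pair if it comes from two distinct copies and no third copy has an end touching $a$ or $b$. The expected number selected is at least $e^{-2}\gamma^2|h|$.

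Each sampled end belongs to at most four selected ordered pairs. A vertex of a selected path lies in at most four sampled prefixes. Giving each selected path weight $1/16$ therefore gives a packing, and again we are done.

**Step 3: the remaining case.** Assume neither case applies. Call an end $a$ of an open path *rich* if both of the following hold:

- the touching ends $b$ with $(b,a)$ not opposed have mass at least $1-\gamma/2$;
- the touching ends $b$ with $(b,a)$ late have mass at most $1/2$.

By (8) and Markov's inequality, the non-rich ends of open paths have mass at most
$$\frac{(8c_0+\gamma^2)|h|}{\gamma/2}+\frac{2\gamma|h|}{1/2}=22\gamma|h|.$$
So open paths with two rich ends have weight at least $|h|/4$.

Say that $(b_1,b_2)$ *feeds* $a$ if both ends touch $a$, neither $(b_i,a)$ is opposed, and $S_{b_2}$ avoids the part of $S_{b_1}$ before its first meeting with $S_a$.

The pairs feeding a rich end have mass at least $\gamma/6$. There is mass at least $1/3$ of choices of $b_1$ that are neither opposed nor late. Each of them leaves mass at least $(1-\gamma/2)-(1-\gamma)=\gamma/2$ for $b_2$.

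**Claim.** Let $P$ be open with ends $a,a'$. Suppose that four distinct sampled ends form a pair feeding $a$ and a pair feeding $a'$. Then the union of $P$, their four prefixes, and their four terminals contains an augmenting path.

*Proof of the claim.* Otherwise $M$ restricts to a maximum matching of the union. We use the Gallai–Edmonds theorem [LP]. There is a vertex set $D$ containing all free vertices, with outside neighbourhood $Y$, such that:

- $M$ matches each component of $D$ internally except for one vertex, its base;
- $M$ matches each vertex of $Y$ to the base of a component.

Call the latter matching edges *gates*, and direct them from $Y$ to $D$.

Consider an alternating path that starts at a free vertex or has just crossed a gate forwards. It can leave its current component only by a non-matching edge to $Y$. Its next edge is then a gate crossed forwards. Hence it stays in $D\cup Y$, enters components only at their bases, and never crosses a gate backwards.

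Let $(b_1,b_2)$ feed $a$. Let $Q_i$ run from the terminal of $b_i$ along its prefix, through the first matching edge $m_i$ shared with $S_a$. The parts of $Q_1$ and $Q_2$ before these edges are disjoint from each other and from $S_a$.

We show that $S_a$ crosses a gate forwards. If some $m_i$ is a gate, then $Q_i$ crosses it forwards, and so does $S_a$, because $(b_i,a)$ is not opposed.

Otherwise each $m_i$ lies inside a component $C_i$ of $D$, whose base lies on $Q_i$ strictly before $m_i$. Thus $C_1\ne C_2$, and neither base lies on $S_a$. Between $m_1$ and $m_2$, the prefix $S_a$ must therefore leave one of these components by a non-matching edge. It then crosses a gate forwards.

So $P$, read from $a$, crosses a gate forwards within $S_a$. By symmetry, it crosses a gate backwards within the later, disjoint subpath $S_{a'}$. This is a contradiction. ∎

Fix an open path $P$ with rich ends $a,a'$. Count the 4-tuples as in the claim that come from four distinct copies, and for which no other copy has an end touching $a$, $a'$, or any of the four ends. By (8), their expected number is at least $e^{-6}(\gamma/6)^2$.

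All such tuples use the same four copies, so there are at most $4!\,2^4=384$ of them. A tuple therefore exists with probability bounded below by an absolute constant. When one exists, choose one, and give weight $h_P$ to an augmenting path supplied by the claim. This path has at most $5\ell+2$ vertices. The expected total weight is $\Omega(|h|)$.

It remains to bound the loads. The paths $P$ contribute at most $c_0$ at any vertex. A sampled end $b$ is used with total weight at most $d_b\le1$. A vertex in a used prefix lies in at most eight sampled prefixes. All loads are therefore at most $9$, and dividing by $9$ completes the proof. ∎

## 7. The recursion

**Proposition 10.** There are absolute constants $A$ and $\rho>0$ such that, for every $k\ge1$, there is a $(k,Ak,\rho)$-procedure of cost $\Delta^{O(k)}$.

*Proof.* Choose $c\le\min\{c_0,c_1/24\}$ with $1/c$ an integer. Then define, in this order,
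$$A=\frac4{c^2}+1,\qquad \alpha=\frac1{16(A+1)},\qquad \rho=\frac{\alpha c_1c}8,\qquad J=\lceil1/\rho\rceil,$$
$$B=4\max\{A,J\},\qquad \beta=\frac1{100B},\qquad \xi=\frac\beta{100},\qquad \eta=\frac\xi{100}.$$
In particular, $A$ and $\rho$ do not depend on $\beta$. We use induction on $k$.

**Base case: $k<26B$.** Apply Theorem 6, with unit profits and accuracy $1/10$, to the augmenting paths with at most $2k$ vertices. The resulting packing has $\mathbb E|f|\ge\mu_{2k}(G,M)/2$.

Take a Poisson sample with intensity $f/(2k)$, and keep the copies that meet no other copy. Each copy is kept with probability at least $1/e$. This is a $(2k,2k,1/(4ek))$-procedure. Lemma 4 turns it into a $(k,4k,1/32)$-procedure of cost $\Delta^{O(1)}$, which suffices.

**Inductive step: $k\ge26B$.** Put $k'=\lfloor k/B\rfloor$, and write $\mu=\mu_k(G,M)$.

*1. Compute lengths.* Apply Theorem 6 with accuracy $\eta$ to the augmenting paths with at most $2k$ vertices, using profits $a_P=1-|P|/(2k)$. Set
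$$y(v)=w(v)+\frac1{2k},\qquad t^*=\frac{1-\eta}2.$$
Every augmenting path, including the longer ones, has $y(P)\ge2t^*$.

Paths with at most $k$ vertices have $w(P)\ge1/2-\eta$. Hence $|w|\ge(1/2-\eta)\mu$, and so $\mathbb E|f|\ge\mu/3$. Since $\sum_Pf_Pw(P)\le|w|$, Theorem 6 also gives
$$\mathbb E\sum_Pf_P\bigl(y(P)-2t^*\bigr)\le2\eta\,\mathbb E|f|.$$

*2. Keep the good paths.* Choose $\tau$ and $\sigma$ as in Section 4, and let $f^\circ$ be the restriction of $f$ to good paths. By Lemma 7,
$$\mathbb E|f^\circ|\ge(0.94-2\eta/\xi)\,\mathbb E|f|\ge\mu/4.$$

*3. Route tails.* Condition on the choices so far, and apply Lemma 8 to $f^\circ$. Let $X$ be the set of exits of the output tails. Define
$$G'=G[(V\setminus\mathcal L)\cup X],\qquad M'=M\cap E[V\setminus\mathcal L].$$
The free vertices of $(G',M')$ are exactly those of $X$.

Apply Lemma 9 to the middles, with $h=cf^\circ$ and the same Poisson sample. Here $\ell\le10\beta k+2$, so $5\ell+2\le k/(2B)+12\le k'$.

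For each $x\in X$, keep one terminal whose sampled end has exit $x$. Delete all other terminals. Identifying each kept terminal with its exit embeds the remaining graph in $G'$.

There are $2c|f^\circ|$ terminals in expectation. By Lemma 8, at most $12c^2|f^\circ|$ are deleted in expectation. Each deletion reduces the value of a packing by at most one. Therefore
$$\mathbb E\,\mu_{k'}(G',M')\ge(c_1c-12c^2)|f^\circ|\ge c_1c|f^\circ|/2.$$

*4. Recurse.* By induction at $2k'$ and Lemma 4, there is a $(k',4Ak',\alpha)$-procedure. Run it on $(G',M')$. Extend each output path at both ends by the tails ending there.

The interiors of these paths avoid $\mathcal L$, and the tails are disjoint and lie in $\mathcal L$. No edge of $G'$ incident with $X$ belongs to $M$: no matching edge leaves $\mathcal L$, and the vertices of $X$ lie in distinct blossoms. The extended paths are therefore disjoint $M$-augmenting paths.

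Each has at most $4k/c^2+4Ak'\le Ak$ vertices. Their expected number is at least
$$\alpha\cdot\frac{c_1c}2\cdot\frac\mu4=\rho\mu.$$

**Cost.** Steps 1–3 compose a constant number of stages, each of cost $\Delta^{O(k)}$. In particular, Theorem 6 is used with $K=O(k\log\Delta)$. Let $Q(k)$ be the total cost, and put $F(k)=\log(Q(k)+1)$. For an absolute constant $C$,
$$F(k)\le Ck\log\Delta+J\,F(2k').$$
Since $2Jk'\le k/2$, induction gives $F(k)=O(k\log\Delta)$. ∎

**Proof of Theorem 1.** Write $\nu=\nu(G)$, and call $\nu-|M|$ the *deficit* of $M$. By (1),
$$\mu_k(G,M)\ge\nu-|M|-2\nu/k.$$
Suppose the expected deficit is $D$. After augmenting along the output of Proposition 10, the expected deficit $D'$ satisfies
$$D'-2\nu/k\le(1-\rho)(D-2\nu/k).$$
Thus $2\lceil1/\rho\rceil$ applications reduce an expected deficit of at most $8\nu/k$ to at most $4\nu/k$.

Start with the empty matching. Do this for $k=8,16,32,\dots$, stopping at the first $k\ge4/\varepsilon$. The final expected deficit is at most $\varepsilon\nu$. The values of $k$ sum to $O(1/\varepsilon)$, so the costs multiply to $\Delta^{O(1/\varepsilon)}$. Each inspection of $G$ takes at most $\Delta+1$ probes. Every stage produces a valid output and obeys its cost bound for every outcome of the randomness. ∎

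**Proof of Corollary 2.** For part 1, run Theorem 1 with accuracy $\varepsilon/10$ and apply Markov's inequality to the deficit.

For part 2, note that $\nu\ge n/(2\Delta)$. Run $O(\log(1/\zeta))$ independent copies with accuracy $\varepsilon/4$. With probability at least $1-\zeta/2$, one has deficit at most $\varepsilon\nu/2$. Using shared randomness, query $O(\Delta^2\varepsilon^{-2}\log(1/\zeta))$ random vertices in each copy. With probability at least $1-\zeta/2$, this estimates all sizes within $\varepsilon\nu/4$. Answer according to the copy with the largest estimate.

For part 3, query $O(\varepsilon^{-2}\log(1/\zeta))$ random vertices, each with fresh randomness. Return $n/2$ times the fraction that are matched. The bias is at most $\varepsilon\nu\le\varepsilon n/2$, and Hoeffding's inequality bounds the remaining error. ∎
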